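# A convex envelope and two barriers: a short proof of the spreading theorem for Fisher–KPP in a shifting habitat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao, Li and Ruan recently determined the rate function and the expansion shape for the multidimensional Fisher–KPP equation with a moving transition between two favorable habitats. We give a short, self-contained proof of all their main results. The rate function turns out to be the positive part of an explicit convex envelope. A supporting plane of the envelope gives an exponential supersolution, and an optimal convex combination gives a moving Gaussian subsolution. The same two barriers work for every habitat speed and in every direction.

## 1. Introduction

Let $N\ge2$ and $c\in\mathbb R$. Choose coordinates so that the habitat moves along $e=e_1$, and consider

$$u_t=\Delta u+u\,\big(r(x_1-ct)-u\big),\qquad u(\cdot,0)=g\quad\text{on }\mathbb R^N. \tag{1}$$

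The profile $r$ is continuous and nondecreasing, with $0<r_1=r(-\infty)<r_2=r(+\infty)$. The datum $g\ge0$ is continuous, compactly supported and nonzero. The solution satisfies $0<u\le M:=\max\{r_2,\max g\}$ for $t>0$.

### 1.1 Previous results

In one dimension, Lam and Yu [2] found the spreading speeds by Hamilton–Jacobi methods. There are also one-dimensional proofs that glue sub- and supersolutions in separate ranges of $c$; see Lam and Lou [3, §6.4] and Jin and Wang [4]. For $N=2$ and $c=0$, Berestycki and Nadin [5] showed that the expansion shape is a convex hull. See [6] for a survey.

The general case is due to Tao, Li and Ruan [1], and theirs is the only proof I know. It follows the geometric optics method of Freidlin [7] and Evans–Souganidis [8]. It uses half-relaxed limits and an imported comparison theorem for discontinuous Hamiltonians. It identifies the limit with a game value through continuity estimates, dynamic programming and approximation by bounded terminal costs. Two different reductions then give the zero set of that value.

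### 1.2 The theorem

Write $v=(\xi,\zeta)\in\mathbb R\times\mathbb R^{N-1}$, $\rho=|\zeta|$ and $f^+=\max\{f,0\}$. Set

$$\ell_i(v)=\frac{|v|^2}{4}-r_i,\qquad H=\{v:\xi\ge c\},\qquad \alpha=\sqrt{r_2-r_1},\qquad \lambda=\frac c2-\alpha .$$

A **splitting** of $v$ is a triple $(\tau,q,p)\in[0,1]\times\mathbb R^N\times H$ with $v=\tau q+(1-\tau)p$. Define

$$G(v)=\min_{\text{splittings of }v}\big[\tau\,\ell_1(q)+(1-\tau)\,\ell_2(p)^+\big], \tag{2}$$

$$W(x,t)=t\,G(x/t)^+,\qquad \mathcal W=\{G\le0\}=\{W(\cdot,1)=0\}.$$

**Notation for shapes.** Let $D_1=\{\ell_1\le0\}$ and $D_2=\{\ell_2\le0\}\cap H$. When $c^2<4r_2$, put

$$d=\sqrt{4r_2-c^2},\qquad \xi_*=\frac{\sqrt{r_1}}{r_2}\,(c\sqrt{r_1}-\alpha d),\qquad \rho_*=\frac{\sqrt{r_1}}{r_2}\,(d\sqrt{r_1}+\alpha c).$$

The spherical, conical and paraboloidal pieces are

$$\Sigma(s)=D_1\cap\{\xi\le s\},\qquad \mathcal C=\{\xi_*\le\xi\le c,\ \xi_*\xi+\rho_*\rho\le4r_1\},$$

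$$\Pi(s)=\{2\lambda\le\xi\le s,\ \rho^2\le4(r_1+\lambda^2-\lambda\xi)\}.$$

For a unit vector $n$, let $\beta=n\cdot e$ and $c_{\rm dir}(n)=\max\{s:sn\in\mathcal W\}$. Put

$$c_*(\beta)=\frac{4r_1}{\xi_*\beta+\rho_*\sqrt{1-\beta^2}},\qquad c_\lambda(\beta)=\frac{2(r_1+\lambda^2)}{\lambda\beta+\sqrt{\lambda^2+r_1(1-\beta^2)}} .$$

**Notation for paths.** Let $R(x,t)=r_1$ if $x_1<ct$, and $R(x,t)=r_2$ otherwise. Given $t>0$ and $\gamma\in H^1_{\rm loc}([0,\infty);\mathbb R^N)$, set

$$A_\gamma(\sigma)=\int_0^\sigma\Big(\frac{|\dot\gamma(s)|^2}4-R(\gamma(s),t-s)\Big)ds,\qquad 0\le\sigma\le t .$$

The integrand is the *running cost*. A *path from* $(x,t)$ satisfies $\gamma(0)=x$ and $\gamma(t)=0$; uniqueness of paths refers to $[0,t]$. A *stopping time* is a map $\gamma\mapsto\vartheta[\gamma]\in[0,\infty]$ such that $\vartheta[\hat\gamma]=\vartheta[\gamma]$ whenever $\vartheta[\gamma]\le s$ and $\hat\gamma=\gamma$ on $[0,s]$.

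Let $J(x,t)=\inf A_\gamma(t)$ over paths from $(x,t)$. *Freidlin's condition* says that, at each boundary point of $\{J>0\}$ with $t>0$, this infimum is unchanged if we require $J(\gamma(s),t-s)>0$ for $0<s<t$.

The **broken path** of a splitting of $v$ is the following path from $(v,1)$:

$$\gamma(s)=v-sq\quad(0\le s\le\tau),\qquad \gamma(s)=(1-s)p\quad(\tau\le s\le1).$$

The next theorem contains the results of [1, §2].

**Theorem 1.**

**(A) Spreading.** As $\varepsilon\to0$, $-\varepsilon\log u(x/\varepsilon,t/\varepsilon)\to W(x,t)$ locally uniformly in $\mathbb R^N\times(0,\infty)$. For every small $\eta>0$,

$$\lim_{t\to\infty}\ \sup_{\operatorname{dist}(x/t,\mathcal W)>\eta}u(x,t)=0,\qquad \liminf_{t\to\infty}\ \inf_{\operatorname{dist}(x/t,\mathcal W^c)>\eta}u(x,t)>0 .$$

In particular, as $t\to\infty$ and locally uniformly in $x$, $u(x+stn,t)$ stays bounded away from $0$ if $0\le s<c_{\rm dir}(n)$ and tends to $0$ if $s>c_{\rm dir}(n)$.

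**(B) Shapes and speeds.** These are given by the table. The third column lists the successive formulas for $c_{\rm dir}$ as $\beta$ increases from $-1$ to $1$.

| Range of $c$ | $\mathcal W$ | $c_{\rm dir}$ | Formula changes at $\beta=$ |
|---|---|---|---|
| $c\le-2\sqrt{r_2}$ | $\{\ell_2\le0\}$ | $2\sqrt{r_2}$ | |
| $-2\sqrt{r_2}<c\le-2\sqrt{r_1}$ | $D_2$ | $c/\beta$, $2\sqrt{r_2}$ | $\frac c{2\sqrt{r_2}}$ |
| $-2\sqrt{r_1}<c<2\alpha$ | $\Sigma(\xi_*)\cup\mathcal C\cup D_2$ | $2\sqrt{r_1}$, $c_*$, $2\sqrt{r_2}$ | $\frac{\xi_*}{2\sqrt{r_1}}$, $\frac c{2\sqrt{r_2}}$ |
| $2\alpha\le c\le2\sqrt{r_2}$ | $\Sigma(2\lambda)\cup\Pi(c)\cup D_2$ | $2\sqrt{r_1}$, $c_\lambda$, $2\sqrt{r_2}$ | $\frac\lambda{\sqrt{r_1}}$, $\frac c{2\sqrt{r_2}}$ |
| $2\sqrt{r_2}<c<2(\alpha+\sqrt{r_1})$ | $\Sigma(2\lambda)\cup\Pi(\lambda+r_1/\lambda)$ | $2\sqrt{r_1}$, $c_\lambda$ | $\frac\lambda{\sqrt{r_1}}$ |
| $c\ge2(\alpha+\sqrt{r_1})$ | $D_1$ | $2\sqrt{r_1}$ | |

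**(C) Game and min–max formulas.** With $\gamma$ ranging over paths from $(x,t)$,

$$W(x,t)=\sup_\vartheta\inf_\gamma A_\gamma(t\wedge\vartheta[\gamma])=\min_\gamma\max_{0\le\sigma\le t}A_\gamma(\sigma).$$

**(D) Freidlin dichotomy.** Freidlin's condition holds if and only if $c\le-2\sqrt{r_2}$ or $c\ge2\alpha$ (the *Freidlin regime*), and then $W=J^+$. For all other $c$,

$$\mathcal W=\operatorname{co}(D_1\cup D_2)\subsetneq\{J(\cdot,1)\le0\}.$$

**(E) Optimal paths.** Let $v\in\partial\mathcal W$. If $-2\sqrt{r_2}<c\le-2\sqrt{r_1}$, $\xi=c$ and $\rho<d$, there are infinitely many min–max minimizers from $(v,1)$. Otherwise there is exactly one:

- On the spherical parts, junctions included, it is straight.
- On the paraboloid (a cylinder if $\lambda=0$) with $2\lambda<\xi<c$, it is the broken path with $q=(2\lambda,\zeta)$, $p=(c,\zeta)$, $\tau=\frac{c-\xi}{2\alpha}$.
- On the cone, it is the broken path with $q=(\xi_*,\rho_*\zeta/\rho)$, $p=(c,d\zeta/\rho)$, $\tau=\frac{c-\xi}{c-\xi_*}$.

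In the second case with $\lambda>0$, it satisfies $W(\gamma(s),1-s)>0$ for $0<s<1$. In all other cases of uniqueness, $\gamma(s)\in(1-s)\partial\mathcal W$ for $0\le s<1$. In the Freidlin regime it is also the unique minimizer for $J$. Outside that regime its running cost vanishes almost everywhere.

**(F) Variational inequality.** $W$ is the unique nonnegative continuous viscosity solution of

$$\min\{w_t+|Dw|^2+R,\ w\}=0\quad\text{in }\mathbb R^N\times(0,\infty) \tag{3}$$

that satisfies, for some $C$,

$$\big|\,w(x,t)-|x|^2/(4t)\,\big|\le Ct. \tag{4}$$

In particular, as $t\downarrow0$, $W(0,t)\to0$ and $W(x,t)\to\infty$ for $x\ne0$.

### 1.3 What is new

The new contributions are the proof, the finite-dimensional formula (2) for the whole rate function, and the following global estimate.

**Theorem 2.** For every $\delta>0$ there are $K,m,T>0$ and $x^\pm\in\mathbb R^N$ such that, for all $v\in\mathbb R^N$ and $t\ge1$,

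$$u(tv+x^+,t-1)\le K e^{-t(G(v)-\delta)^+},\qquad u(tv+x^-,t+T)\ge m\,e^{-t(G(v)+3\delta)^+}.$$

Sections 2–4 prove Theorem 2 and parts (A) and (B), without viscosity solutions, games or optimal control. Sections 5 and 6 obtain the remaining parts from (2).

We use only elementary convexity, the heat kernel and the weak maximum principle, in the following form. Suppose that $Z_t\le\Delta Z+fZ$, with $f$ bounded, in $\mathbb R^N$ or in a half-space moving at constant speed. If $Z$ is bounded above and $Z\le0$ on the parabolic boundary, then $Z\le0$.

Exponential supersolutions and travelling bumps are classical [9], and barriers determine the road–field shape in [10]. Piecewise straight optimal paths appear in [1, 11]. In Section 5, the first contact time, the hitting-time argument and the two path perturbations are ideas from [1]. They are reproved here, and no result of [1] is used.

## 2. The function $G$

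**Lemma 3.** The minimum in (2) is attained and $G$ is convex. Moreover,

$$\ell_2\le G\le\ell_1\ \text{ on }\mathbb R^N,\qquad G^+=\ell_2^+\ \text{ on }H. \tag{5}$$

An affine function $a$ satisfies $a\le G$ if and only if

$$a\le\ell_1\ \text{ on }\mathbb R^N\qquad\text{and}\qquad a\le\ell_2^+\ \text{ on }H. \tag{6}$$

*Proof.* In the variables $\tau$, $y=\tau q$ and $z=(1-\tau)p$, the constraints are linear: $0\le\tau\le1$, $z_1\ge c(1-\tau)$ and $y+z=v$. The cost is

$$\frac{|y|^2}{4\tau}-r_1\tau+\Big(\frac{|z|^2}{4(1-\tau)}-r_2(1-\tau)\Big)^+ .$$

Here $|y|^2/(4\tau)$ means $\sup_k(k\cdot y-\tau|k|^2)$, which also covers a zero denominator. Thus the cost is jointly convex, lower semicontinuous and coercive. This gives attainment and convexity.

Since $\ell_2$ is convex and lies below $\ell_1$ and $\ell_2^+$, we have $G\ge\ell_2$. Taking $\tau=1$ gives $G\le\ell_1$, and taking $\tau=0$ gives $G\le\ell_2^+$ on $H$. This proves (5), and shows that $a\le G$ implies (6). Conversely, under (6), $a(v)=\tau a(q)+(1-\tau)a(p)$ is at most the cost of any splitting. ∎

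For $a(v)=k\cdot v-h$, the condition $a\le\ell_1$ means

$$h\ge|k|^2+r_1. \tag{7}$$

Being finite and convex, $G$ is continuous and has a supporting affine function at every point. Also $G(0)<0$, and $G\to\infty$ at infinity. Hence **$G$ has exactly one zero on each ray from the origin**, and changes sign there. The set $\mathcal W$ is therefore compact and convex, with interior $\{G<0\}$ and boundary $\{G=0\}$. By (5),

$$\operatorname{co}(D_1\cup D_2)\subset\mathcal W\subset\{\ell_2\le0\},\qquad \mathcal W\cap H=D_2. \tag{8}$$

## 3. The two barriers

Fix $\delta>0$.

### 3.1 The upper bound in Theorem 2

Choose $L$ with $r(-L)\le r_1+\delta$, and put $x^+=-(L+c)e$. For $t\ge1$, the function $U(x,t)=u(x+x^+,t-1)$ solves the equation with growth rate $r(x_1-ct-L)$. This rate is at most $r_1+\delta$ where $x_1\le ct$. Since $g$ has compact support, there is $K\ge M$ with $U(\cdot,1)\le Ke^{-\ell_1}$.

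The function $Kt^{-N/2}e^{-t\ell_2(x/t)}$ solves $Z_t=\Delta Z+r_2Z$ and lies above $U$ at $t=1$, hence for all $t\ge1$. Together with $U\le K$, this gives

$$U(x,t)\le Ke^{-t\ell_2(x/t)^+}. \tag{9}$$

Let $a(y)=k\cdot y-h$ support $G$ at $v$, and put

$$\overline U(x,t)=Ke^{\delta t-ta(x/t)}=Ke^{(\delta+h)t-k\cdot x}.$$

By (6) and (9), $U\le\overline U$ at $t=1$ and on $\{x_1\ge ct\}$. On $\{x_1<ct\}$, using (7), we have

$$U_t-\Delta U\le(r_1+\delta)U,\qquad \overline U_t-\Delta\overline U=(\delta+h-|k|^2)\overline U\ge(r_1+\delta)\overline U .$$

The maximum principle gives $U\le\overline U$ everywhere. Thus $U(tv,t)\le Ke^{-t(G(v)-\delta)}$. Since also $U\le K$, the upper bound follows. ∎

### 3.2 The lower bound in Theorem 2

Put $\kappa=\delta/(2N)$ and $T=1/\kappa$. We move a wide Gaussian first with velocity $p$ and then with velocity $q$.

**Lemma 4.** Let $\tilde r:\mathbb R\to[r_1,\infty)$ satisfy $\tilde r(z)\ge r_2-\delta$ for $z>\lambda/(2\kappa)$. Given $v\in\mathbb R^N$ and $t>0$, there is a function

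$$\phi(x,s)=b(s)+\kappa|x-X(s)|^2\ge0,\qquad 0\le s\le t,$$

with $\phi(x,0)=\kappa|x|^2$ and $\phi(tv,t)=t(G(v)+3\delta)^+$. The functions $b$ and $X$ are continuous and affine on each of at most two consecutive time intervals ("legs"). Inside each leg,

$$\phi_s+|D\phi|^2+\tilde r(x_1-cs)\ge2\delta\qquad\text{for all }x. \tag{10}$$

*Proof.* Take an optimal splitting $(\tau,q,p)$ of $v$, and start from $X(0)=0$, $b(0)=0$. On the first leg, of length $(1-\tau)t$, let $\dot X=p$ and $\dot b=\ell_2(p)^++3\delta$. On the second, of length $\tau t$, let $\dot X=q$ and let $b$ be affine with final value $t(G(v)+3\delta)^+$. Then $b\ge0$ and $X(t)=tv$. By (2), $\dot b\ge\ell_1(q)+3\delta$ on the second leg.

With $y=x-X(s)$, completing the square gives

$$\phi_s+|D\phi|^2=\dot b-\frac{|\dot X|^2}4+\Big|2\kappa y-\frac{\dot X}2\Big|^2 .$$

On the second leg this is at least $3\delta-r_1$, so (10) holds. On the first leg it is at least $3\delta-r_2+|2\kappa y-p/2|^2$, and we use $p_1\ge c$:

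- If $2\kappa y_1\le\lambda$, the square is at least $(c/2-\lambda)^2=r_2-r_1$, while $\tilde r\ge r_1$.
- If $2\kappa y_1>\lambda$, then $x_1-cs=y_1+s(p_1-c)>\lambda/(2\kappa)$, so $\tilde r\ge r_2-\delta$.

In both cases (10) holds. ∎

Choose $L'$ so large that $\tilde r=r(\cdot+L')$ satisfies the hypothesis of Lemma 4, and put $x^-=(cT+L')e$. Then $U(x,s)=u(x+x^-,s+T)$ solves the equation with growth rate $\tilde r(x_1-cs)$.

Since $u_t\ge\Delta u-Mu$ and $|x+x^--y|^2\le2|x|^2+2|x^--y|^2$,

$$U(x,0)\ge\frac{e^{-MT}}{(4\pi T)^{N/2}}\int e^{-|x+x^--y|^2/(4T)}g(y)\,dy\ge me^{-\kappa|x|^2}$$

for some $m\in(0,\delta]$. Set $\underline U=me^{-\phi}$. Then $\underline U\le\delta$ and $\Delta\phi=\delta$, so (10) gives

$$\underline U_s-\Delta\underline U=(-\phi_s-|D\phi|^2+\Delta\phi)\,\underline U\le(\tilde r-\delta)\,\underline U\le(\tilde r-\underline U)\,\underline U .$$

Comparison on each leg in turn yields $U\ge\underline U$. At $(tv,t)$ this is the lower bound. The constants $m,T,x^-$ do not depend on $v$ or $t$. ∎

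### 3.3 Proof of (A)

For large $t$, write

$$tv=(t+1)v'+x^+=(t-T)v''+x^- .$$

Both $v'$ and $v''$ equal $v+O((1+|v|)/t)$, and Theorem 2 reads

$$me^{-(t-T)(G(v'')+3\delta)^+}\le u(tv,t)\le Ke^{-(t+1)(G(v')-\delta)^+}. \tag{11}$$

Letting $t\to\infty$ and then $\delta\to0$ gives $-t^{-1}\log u(tv,t)\to G(v)^+$ locally uniformly in $v$. This is the asserted convergence to $W$.

Given $\eta>0$, choose $\delta$ so small that $G\ge2\delta$ where $\operatorname{dist}(\cdot,\mathcal W)\ge\eta/2$, and $G\le-3\delta$ where $\operatorname{dist}(\cdot,\mathcal W^c)\ge\eta/2$. Since $\mathcal W$ is bounded, the following hold for large $t$, uniformly in $v$.

- If $\operatorname{dist}(v,\mathcal W)>\eta$, then $\operatorname{dist}(v',\mathcal W)\ge\eta/2$, and (11) gives $u(tv,t)\le Ke^{-\delta t}$.
- If $\operatorname{dist}(v,\mathcal W^c)>\eta$, then $\operatorname{dist}(v'',\mathcal W^c)\ge\eta/2$, and (11) gives $u(tv,t)\ge m$.

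The directional statement follows because $sn$ is interior to $\mathcal W$ for $0\le s<c_{\rm dir}(n)$ and exterior for $s>c_{\rm dir}(n)$. ∎

## 4. The shapes: proof of (B)

Splittings bound $G$ from above, and affine functions satisfying (6) bound it from below. We use the tangent planes of $\ell_1$,

$$a_q(y)=\ell_1(y)-\tfrac14|y-q|^2 .$$

Define

$$j(v)=\begin{cases}\ell_1(v),&\xi\le2\lambda,\\ \rho^2/4+\lambda\xi-\lambda^2-r_1,&2\lambda<\xi<c,\\ \ell_2(v),&\xi\ge c.\end{cases}$$

This function is continuous and strictly increasing in $\rho$. Call $S=\{2\lambda<\xi<c\}$ the *slab*.

For $v\notin H$, the point $q=(\min\{\xi,2\lambda\},\zeta)$ is at distance at least $2\alpha$ from $H$. Hence

$$a_q(v)=j(v),\qquad a_q\le\ell_1-\alpha^2=\ell_2\ \text{ on }H. \tag{12}$$

With Lemma 3, this gives $G\ge j$ everywhere. By (5), $G\le j^+$ outside $S$.

A point $v\in S$ has the splitting $q=(2\lambda,\zeta)$, $p=(c,\zeta)$, $\tau=(c-\xi)/(2\alpha)$. Since $j$ is affine on $[q,p]$,

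$$j(v)=\tau\ell_1(q)+(1-\tau)\ell_2(p),\qquad \ell_2(p)-\ell_1(q)=2\alpha\lambda. \tag{13}$$

### Case 1: $c\le-2\sqrt{r_2}$ or $c\ge2\alpha$

Let $v\in S$. If $\ell_2(p)\ge0$, then (13) gives $G(v)\le j(v)$. If $\ell_2(p)<0$, then $c^2<4r_2$, so $c\ge2\alpha$ and $\lambda\ge0$. Then $\ell_1(q)<0$ by (13), and $G(v)\le\tau\ell_1(q)<0$. Therefore

$$G^+=j^+,\qquad \mathcal W=\{j\le0\}=\Sigma(2\lambda)\cup\Pi(c)\cup D_2,\qquad \partial\mathcal W=\{j=0\}. \tag{14}$$

This gives row 4 of the table. Row 1 follows from (8), since there $\{\ell_2\le0\}\subset H$.

If $c>2\sqrt{r_2}$, then $D_2=\emptyset$, $\lambda>0$ and $\lambda c-\lambda^2-r_1=\ell_2(ce)>0$. So the vertex of the paraboloid lies at $\xi=\lambda+r_1/\lambda<c$, and $\Pi(c)=\Pi(\lambda+r_1/\lambda)$. The vertex lies beyond $2\lambda$ exactly when $\lambda<\sqrt{r_1}$, which is row 5. Otherwise $\mathcal W\subset\{\xi\le2\lambda\}$, and so $\mathcal W=D_1$ by (8) and (14). This is row 6.

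### Case 2: $-2\sqrt{r_2}<c\le-2\sqrt{r_1}$

The function $a(v)=\sqrt{r_1}\,(c-\xi)$ satisfies (7) and is nonpositive on $H$. So $G\ge a>0$ outside $H$. By (8), $\mathcal W=D_2=\operatorname{co}(D_1\cup D_2)$. This is row 2.

### Case 3: $-2\sqrt{r_1}<c<2\alpha$

For a unit vector $\nu\in\mathbb R^{N-1}$, put $P=(c,d\nu)$ and $Q=(\xi_*,\rho_*\nu)$. Substitution gives

$$|P|^2=4r_2,\qquad |Q|^2=Q\cdot P=4r_1,\qquad P-Q=\frac{\alpha}{\sqrt{r_1}}\,(\rho_*,-\xi_*\nu),$$

$$Q=\theta P-\frac{4\alpha\sqrt{r_1}}d\,e,\qquad\text{where }\theta=\frac{\rho_*}d .$$

The identities $r_1d^2-\alpha^2c^2=r_2(4r_1-c^2)$ and $\alpha^2d^2-r_1c^2=r_2(4\alpha^2-c^2)$ show that $\rho_*>0>\xi_*$ in this range of $c$. The formula for $P-Q$ then gives $\xi_*<c$ and $0<\theta<1$.

When $|q|^2=4r_1$, we have $a_q(y)=\frac12q\cdot(y-q)$. So for $y\in H$,

$$a_Q(y)=\tfrac12Q\cdot(y-P)\le\tfrac\theta2P\cdot(y-P)\le\theta\,\ell_2(y). \tag{15}$$

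The last step holds because $\frac12P\cdot(y-P)$ is the tangent plane of $\ell_2$ at $P$.

Now let $q$ lie on the *small cap* $\{|q|^2=4r_1,\ q_1\le\xi_*\}$. Since $\xi_*<0$, we can choose $\nu$ so that $q=\omega Q-\mu e$ with $0\le\omega\le1$ and $\mu\ge0$. For $y\in H$, using $q\cdot Q\le|q|^2$ and $y_1>\xi_*$,

$$a_q(y)\le\tfrac12q\cdot(y-Q)\le\omega\,a_Q(y)\le\omega\theta\,\ell_2(y). \tag{16}$$

Thus $a_Q$ and $a_q$ satisfy (6). It follows that $G\ge0$ on the segments $[Q,P]$ and on the small cap. By (5), $G\ge0$ also on the *large cap* $\{\ell_2=0\}\cap H$. These three sets lie in $\operatorname{co}(D_1\cup D_2)\subset\mathcal W$, so $G=0$ on them.

In each half-plane bounded by the $e$-axis, they form an arc from $-2\sqrt{r_1}\,e$ to $2\sqrt{r_2}\,e$ that avoids the origin. They therefore meet every ray from the origin, and so make up all of $\partial\mathcal W$. This gives row 3, and also $\mathcal W=\operatorname{co}(D_1\cup D_2)$.

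### Directional speeds

In every case, the boundary arc in such a half-plane meets each ray once. So $\beta$ is monotone along the arc, and the formula for $c_{\rm dir}$ changes at the junctions. These lie at $\xi=2\lambda$ or $\xi=\xi_*$ on the small sphere, and at $\xi=c$ on the large sphere.

Substitute $(\xi,\rho)=s(\beta,\sqrt{1-\beta^2})$. The plane gives $s=c/\beta$, and the cone gives $s=c_*(\beta)$. The paraboloid gives $(1-\beta^2)s^2+4\lambda\beta s=4(r_1+\lambda^2)$, whose positive root is $c_\lambda(\beta)$. ∎

## 5. Paths: proofs of (C), (D) and (E)

Rescaling space and time by the same factor preserves $R$ and multiplies actions by that factor. So we take $t=1$ and $x=v$.

### Proof of (C)

Given a path $\gamma$, let $\tau\in[0,1]$ be its *contact time*, the first $s$ with $\gamma_1(s)\ge c(1-s)$. Let $-q$ and $-p$ be its mean velocities on $[0,\tau]$ and $[\tau,1]$. (If an interval is degenerate, take the corresponding vector to be $ce$.) Then $(\tau,q,p)$ is a splitting of $v$.

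We have $R=r_1$ before $\tau$ and $R\le r_2$ afterwards. Jensen's inequality gives

$$A_\gamma(\tau)\ge\tau\ell_1(q),\qquad A_\gamma(1)-A_\gamma(\tau)\ge(1-\tau)\ell_2(p). \tag{17}$$

Hence $\max A_\gamma\ge\max\{0,A_\gamma(\tau),A_\gamma(1)\}\ge G(v)^+$.

Conversely, the broken path of an optimal splitting has running cost at most $\ell_1(q)$ on its first leg and equal to $\ell_2(p)$ on its second. So it satisfies $\max A_\gamma\le G(v)^+$. This proves the min–max formula.

The same path shows that the game value is at most $G(v)^+$. For the converse, stop when $A_\gamma$ first reaches $G(v)^+$, and never stop if it does not. This is a stopping time, because $A_\gamma$ is continuous and $A_\gamma(\sigma)$ depends only on $\gamma|_{[0,\sigma]}$. It earns $G(v)^+$ against every path from $(v,1)$. ∎

### Minimizers

**Lemma 5.** Let $v\notin H$, and suppose that $a_q\le\theta\ell_2$ on $H$ for some $q\in\mathbb R^N$ and $\theta\in[0,1]$. Then every path from $(v,1)$, with contact time $\tau$, satisfies

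$$(1-\theta)A_\gamma(\tau)+\theta A_\gamma(1)\ge a_q(v).$$

If $\theta>0$ or $q=v$, at most one path gives equality.

*Proof.* With $p$ as in (17),

$$A_\gamma(\tau)=\int_0^\tau\ell_1(-\dot\gamma)\ge\int_0^\tau a_q(-\dot\gamma),$$

$$\theta\big(A_\gamma(1)-A_\gamma(\tau)\big)\ge\theta(1-\tau)\ell_2(p)\ge(1-\tau)a_q(p)=\int_\tau^1a_q(-\dot\gamma).$$

Adding gives the inequality. Equality forces $\gamma(s)=v-sq$ until contact, which determines $\tau$. If $q=v$, then $\tau=1$. If $\theta>0$, equality in Jensen's inequality forces the rest of the path to be straight. ∎

Let $\gamma_v$ be the straight path if $v\notin S$, and the broken path of the splitting in (13) if $v\in S$. Its total action is $j(v)$. Apply Jensen's inequality if $v\in H$, and otherwise Lemma 5 with (12) and $\theta=1$. We obtain

$$J(v,1)=j(v),\quad\text{and }\gamma_v\text{ is the unique minimizer}. \tag{18}$$

We record two facts about points with $j(v)=0$.

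**(i)** *If $j(v)=0$ and $v\in\mathcal W$, then $\gamma_v$ is the unique min–max minimizer.* Indeed, a min–max minimizer exists by (C). It has $A_\gamma(1)\le0=J(v,1)$, so it equals $\gamma_v$.

**(ii)** *If $j(v)=0$ and $0<s<1$, then $J(\gamma_v(s),1-s)$ is zero when $v\notin S$, and has the sign of $\lambda$ when $v\in S$.* Indeed, $\gamma(s)/(1-s)$ is constant on a straight path. On a broken path it moves along the segment from $v$ to $p$ and then stays at $p$. In the slab, $\partial_\xi j=\lambda$.

### Proof of (D)

In the Freidlin regime, $W=J^+$ by (14) and (18). Let $(v,1)\in\partial\{J>0\}$, so that $j(v)=0$. If $c\le-2\sqrt{r_2}$, then $v\in\mathcal W\subset H$; otherwise $\lambda\ge0$. In both cases $J\ge0$ along $\gamma_v$, by (ii).

Write $\zeta=\rho\nu$ with $|\nu|=1$. The transverse part of $\gamma_v$ is $(1-s)\rho\nu$. Adding $\eta s(1-s)\nu$ to it, with $\eta>0$, leaves $R$ unchanged and strictly increases $J$ for $0<s<1$. The perturbed paths thus lie in $\{J>0\}$ at intermediate times, and their actions tend to $J(v,1)$ as $\eta\to0$. So Freidlin's condition holds.

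Now let $-2\sqrt{r_2}<c<2\alpha$. Section 4 gave $\mathcal W=\operatorname{co}(D_1\cup D_2)$ and $G\ge j$. Here $\lambda<0$ and $j(ce)<0$. Taking $\xi$ slightly below $c$ and increasing $\rho$, we find $v\in S$ with $j(v)=0$; then $(v,1)\in\partial\{J>0\}$.

By (13), $\ell_1(q)>0$, so $A_{\gamma_v}(\tau)=\tau\ell_1(q)>0$. By (i), this is impossible if $v\in\mathcal W$. Hence $G(v)>0$, which proves the strict inclusion.

Finally, suppose a path from $(v,1)$ lies in $\{J>0\}$ at intermediate times. Then

$$A_\gamma(1)-A_\gamma(\sigma)\ge J(\gamma(\sigma),1-\sigma)>0\qquad(0<\sigma<1).$$

So $A_\gamma(1)=\max A_\gamma\ge G(v)>0=J(v,1)$, and Freidlin's condition fails. ∎

### Proof of (E)

In the Freidlin regime, $\partial\mathcal W=\{j=0\}$ and $W=J^+$. All assertions follow from (18), (i) and (ii).

Outside that regime there are three kinds of boundary point.

- **The large cap.** Here $j(v)=0$, so (i) applies. The straight path has zero running cost.
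- **The small cap, or a segment $[Q,P)$.** The straight path, respectively the broken path with $q=Q$ and $p=P$, has zero running cost. It is therefore a minimizer. Every minimizer has $A_\gamma\le0=a_q(v)$, with $q=v$, respectively $q=Q$. Lemma 5 with (16), respectively (15), gives uniqueness.
- **The flat face $\xi=c$, $\rho<d$.** For $0\le\eta\le2\sqrt{r_2}-|v|$, the path $(1-s)v+\eta s(1-s)e$ has $R=r_2$ and speed at most $2\sqrt{r_2}$. All these paths are minimizers.

In the first two cases $\gamma(s)/(1-s)$ equals $v$ or lies in $[v,P]$, so it belongs to $\partial\mathcal W$. ∎

## 6. The variational inequality: proof of (F)

Let $R_*$ be the lower semicontinuous envelope of $R$; it equals $r_1$ on $\{x_1\le ct\}$. As in [1], a continuous $w\ge0$ is a viscosity solution of (3) if every $C^1$ function $\psi$ satisfies:

- $\psi_t+|D\psi|^2+R\ge0$ wherever $\psi$ touches $w$ locally from below;
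- $\psi_t+|D\psi|^2+R_*\le0$ wherever $\psi$ touches $w$ locally from above and $w>0$.

### $W$ is a solution

The bound (4) follows from (5). Fix $(x,t)$ and let $v=x/t$.

Suppose $\psi$ touches $W$ from above at $(x,t)$ and $G(v)>0$. If $v_1>c$, then $W=|x|^2/(4t)-r_2t$ nearby, and this is a classical solution. Otherwise $R_*=r_1$. Let $a(y)=k\cdot y-h$ support $G$ at $v$. Then $\psi$ also touches $k\cdot x-ht$ from above, so by (7),

$$\psi_t+|D\psi|^2+r_1=-h+|k|^2+r_1\le0 .$$

Suppose $\psi$ touches $W$ from below. It suffices to find $q$ such that

$$W(x-sq,t-s)\le W(x,t)-s\big(|q|^2/4-R(x,t)\big)\qquad\text{for small }s>0. \tag{19}$$

Indeed, (19) gives $\psi_t+q\cdot D\psi\ge|q|^2/4-R$, and hence $\psi_t+|D\psi|^2+R\ge|D\psi-q/2|^2\ge0$.

If $v\in H$, take $q=v$ and use (5). If $G(v)<0$, take $q=0$. Otherwise take an optimal splitting of $v$; it has $\tau>0$. For $0\le s<\tau t$, formula (2) gives

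$$(t-s)\,G\Big(\frac{x-sq}{t-s}\Big)\le(\tau t-s)\ell_1(q)+(1-\tau)t\,\ell_2(p)^+=W(x,t)-s\ell_1(q).$$

The right side is affine in $s$ and nonnegative at $s=0$ and $s=\tau t$. So it also bounds the positive part of the left side, which is (19).

### Uniqueness

Let $w$ be a solution satisfying (4). We reuse the barriers of Section 3.

**Step 1: $w\ge W$.** Let $\psi=k\cdot x-ht$. We claim:

> If $w<\psi$ somewhere, then $w<\psi$ at a point where $h<|k|^2+R$.

For large $t_0$ and small $\eta>0$, the function $w-\psi+\eta/(t_0-t)$ takes a negative value on $\mathbb R^N\times(0,t_0)$. By (4), $w-\psi\ge|x-2tk|^2/(4t)-C't$ for some $C'$. So the negative infimum is attained. At that point $w<\psi$ and

$$-h-\eta/(t_0-t)^2+|k|^2+R\ge0,$$

which proves the claim.

First take $h=|k|^2+r_2$. The claim gives $w\ge\psi$. Optimizing over $k$ and using $w\ge0$, we get $w\ge t\ell_2(x/t)^+$.

Next let $a(y)=k\cdot y-h$ be any supporting function of $G$. By (7), $h<|k|^2+R$ is possible only where $x_1\ge ct$. There $w\ge t\ell_2(x/t)^+\ge\psi$, by (6). The claim gives $w\ge\psi$ everywhere, and so $w\ge W$.

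**Step 2: $w\le W$.** Fix $\delta>0$, and let $\kappa$ and $T$ be as in §3.2. Put $x^-=(cT-\lambda/(2\kappa))e$. Then $R_*(x+x^-,s+T)=\tilde r(x_1-cs)$ for a step function $\tilde r$ satisfying the hypothesis of Lemma 4. Given $v$ and $t$, take $\phi$ from that lemma and set

$$Z(x,s)=w(x+x^-,s+T)-\phi(x,s),\qquad K=\tfrac\kappa2|x^-|^2+CT .$$

By (4), $w(x+x^-,s+T)\le\frac\kappa2|x|^2+K+Cs$. Hence $Z(\cdot,0)\le K$, and $Z\to-\infty$ as $|x|\to\infty$, uniformly for $s\in[0,t]$.

Suppose $Z\le K$ at the start of a leg $[s_0,s_1]$, but $Z>K$ somewhere on that leg. For small $\eta>0$, the function $Z-\eta/(s_1-s)$ then has an interior maximum at which $Z>K$. There $w>0$, so

$$\phi_s+\eta/(s_1-s)^2+|D\phi|^2+\tilde r\le0 .$$

This contradicts (10). Thus $Z\le K$ on both legs, and

$$w(tv+x^-,t+T)\le K+t\,(G(v)+3\delta)^+ .$$

The function $\varepsilon^{-1}w(\varepsilon x,\varepsilon t)$ also solves (3) and satisfies (4) with the same $C$. Applying the last bound to it, with $t/\varepsilon$ in place of $t$, gives

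$$w(tv+\varepsilon x^-,t+\varepsilon T)\le\varepsilon K+t\,(G(v)+3\delta)^+ .$$

Letting $\varepsilon\to0$ and then $\delta\to0$ yields $w\le W$. This completes the proof of Theorem 1. ∎
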